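\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,skak,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bish}{{\rm(\symbishop)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wone}{\omega_1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\cat}{{}^\frown}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Chains of functions and isomorphic embeddings]
{Chains of functions and isomorphic embeddings of $C(K)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kania and Smith proved that a compact space $K$ has the Bishop property {\bish}
if no closed subspace of $K$ maps onto a non-metrizable compact line. We show that
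it is enough to exclude zero-dimensional lines, and that {\bish} then holds for
every compact $M$ such that $C(M)$ embeds isomorphically into $C(K)$. The weakened
hypothesis characterizes the spaces having {\bish} hereditarily. We also prove
that {\bish} is preserved by arbitrary products.\smallskip

The only obstacle to $M$ having {\bish} hereditarily is uncountable tightness.
Under $\diamondsuit$ this obstacle occurs, because countable tightness of $K$ is
then not an isomorphic invariant of $C(K)$. Under CH, neither is Corson
compactness, which answers a question of Argyros, Mercourakis and Negrepontis.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the Bishop property of Hart, Kania and Kochanek \cite{hkk}
and its behaviour under isomorphic embeddings of Banach spaces. Compact spaces are
Hausdorff throughout, and scalars may be real or complex.\medskip

For distinct $f,g\in C(K)$, put $f\prec g$ if $g$ agrees with $f$ wherever $f$ is
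non-zero. A \emph{$\delta$-$\prec$-chain} is a set that is linearly ordered by
$\prec$ and whose members are at distance at least $\delta$ from one another. The
space $K$ has {\bish} if no bounded $\delta$-$\prec$-chain, $\delta>0$, is
uncountable. It suffices to check this for $\delta=1$.

\begin{defn}
A \emph{compact line} is a linearly ordered set that is compact in its order
topology. A \emph{jump} of a line is a pair $u<v$ with no point in between. A
\emph{subquotient} of a compact space is a Hausdorff continuous image of one of its
closed subspaces. We write $\HH$ for the class of compact spaces all of whose
closed subspaces have {\bish}.
\end{defn}

The main theorem of Kania and Smith \cite[Theorem 1.3]{ks} concerns a class
$\mathscr D$ of compact spaces that is stable under subquotients and contains no
non-metrizable compact line. It asserts that all members of $\mathscr D$ have
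{\bish}. This covers the Gruenhage compact spaces and all $K$ for which $C_p(K)$
is Lindel\"of, Corson compact spaces among them. The same authors showed that
{\bish} is not an isomorphic invariant of $C(K)$ \cite[Example 4.1]{ks}.
Nevertheless, their theorem has an isomorphic version, which holds under a weaker
hypothesis.

\begin{thm}\label{main}
Let $K$ and $M$ be compact spaces.
\begin{enumerate}
\item $K\in\HH$ if and only if no non-metrizable zero-dimensional compact line is a
subquotient of $K$.
\item If $K\in\HH$ and $C(M)$ embeds isomorphically into $C(K)$, then $M$ has {\bish}.
\item Under the hypotheses of {\rm(2)}, $M\in\HH$ if and only if $M$ has countable
tightness.
\end{enumerate}
\end{thm}

Assertion (1) is essentially contained in the argument of \cite{ks}. It shows that
$\HH$ contains every class $\mathscr D$ as above, and that $\HH$ is the largest
class of spaces with {\bish} that is stable under subquotients. The substance of
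the theorem lies in (2) and (3), which rest on the next two results.

\begin{thm}\label{lines}
Let $L$ be a non-metrizable compact line. If $C(L)$ embeds isomorphically into
$C(K)$, then some non-metrizable closed subspace of $L$ is a subquotient of $K$.
\end{thm}

\begin{thm}\label{local}
Suppose that $C(M)$ embeds isomorphically into $C(K)$. Then every non-empty closed
set $X\subseteq M$ has a non-empty relatively open subset whose closure is a
subquotient of $K$.
\end{thm}

If the embedding is isometric \cite{hol}, or has distortion less than $2$
\cite{jar}, then $M$ itself is a subquotient of $K$. The closest earlier results are
due to Plebanek. He obtained the conclusion of Theorem \ref{local} for
\emph{positive} embeddings \cite[Theorem 4.4]{pl1}. For \emph{surjective}
isomorphisms he obtained it when $X$ is the closure of an open set
\cite[Theorem 6.1]{pl2}. Theorem \ref{local} has none of these restrictions. For
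example, it shows in ZFC that $C(\{0,1\}^{\wone})$ does not embed into $C(K)$ when
$K$ is Corson compact, as was asked in \cite[Section 3]{pl2}. Embeddings of
separable spaces $C(M)$ are treated in \cite{rs}.\medskip

One would like to conclude in Theorem \ref{main} (2) that $M\in\HH$, with no
assumption on tightness. Positive embeddings do preserve countable tightness
\cite[Theorem 4.3]{pl1}. However, we show that the desired statement is false
under $\diamondsuit$, even for surjective isomorphisms and for $K$ satisfying the
hypothesis of Kania and Smith. So it cannot be proved in ZFC. We do not know whether
it is consistent.\medskip

Theorems \ref{main}--\ref{local} are proved in Section \ref{mainproof}. In Section
\ref{products} we show that {\bish} is preserved by arbitrary products. Section
\ref{further} contains the $\diamondsuit$ example, and a CH example showing that
$C(M)$ can be isomorphic to $C(K)$ with $K$ Corson compact and $M$ not.

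\section{The proof of Theorem \ref{main}}\label{mainproof}

We use some standard facts about compact lines. A metrizable compact line has only
countably many jumps (see \cite[Proposition 2.2]{ks}), and the converse holds for
lines that are zero-dimensional or separable. A compact line that is not first
countable contains a closed copy of $[0,\wone]$, embedded increasingly or
decreasingly. In particular, countably tight compact lines are first countable.
Countable tightness passes to subquotients of compact spaces.\medskip

Given an isomorphic embedding $T\colon C(M)\to C(K)$, we normalize it so that
$\n{g}\leqslant\n{Tg}$ for all $g$. As in \cite{jar,pl2}, we consider the measures
$\nu_y=T^*\delta_y$ on $M$, $y\in K$. For $x\in M$, the Hahn--Banach theorem gives a
Radon measure $\mu_x$ on $K$ such that
\[
\n{\mu_x}\leqslant 1\qquad\text{and}\qquad \int Tg\,d\mu_x=g(x)\quad(g\in C(M)).
\]

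\begin{lem}\label{gdelta}
If $G\subseteq M$ is a non-empty closed $G_\delta$ set, then $|\nu_y(G)|>\frac12$
for some $y\in K$.
\end{lem}

\begin{proof}
Take $x\in G$ and continuous functions $g_n\colon M\to[0,1]$ converging pointwise to
$\one_G$. Then $Tg_n(y)\to\nu_y(G)$ boundedly, and so
$\int\nu_y(G)\,d\mu_x(y)=\lim g_n(x)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $A$ be a countable dense subset of $\{a:|a|\geqslant\frac12\}$. For an open set
$V\subseteq M$, let $B_V$ consist of the $g\in C(M)$ that vanish off $V$ and satisfy
$\n g\leqslant1$. For $a\in A$, define the compact set
\[
R(V,a)=\{(y,x)\in K\times M:\ |Tg(y)-ag(x)|\leqslant\tfrac18\text{ for all }g\in B_V\},
\]
and let $P(V,a)$ be its projection to $M$.\medskip

Every compact set $E\subseteq V\cap P(V,a)$ is a subquotient of $K$. Indeed, suppose
that $(y,x)$ and $(y,x')$ belong to $R(V,a)\cap(K\times E)$ and $x\neq x'$. Testing
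with $g\in B_V$ such that $g(x)=1$ and $g(x')=0$ gives $|a|\leqslant\frac14$, which
is false. Thus $R(V,a)\cap(K\times E)$ projects injectively into $K$, and it
projects onto $E$.\medskip

Assume that the conclusion fails for $X$. Then no $P(V,a)$ contains a non-empty
relatively open subset of $X\cap V$. List $\N\times A$ as $(m_n,a_n)_{n=1}^\infty$,
with $m_n\leqslant n$. We construct a decreasing sequence of open sets $V_n$, each
meeting $X$, starting from $V_1=M$. Given $V_1,\dots,V_n$, choose
\[
x_n\in (X\cap V_n)\setminus P(V_{m_n},a_n).
\]
By compactness of $K$, there is a finite set $\mathcal G_n\subseteq B_{V_{m_n}}$ such that
\begin{equation}\label{far}
\max_{g\in\mathcal G_n}|Tg(y)-a_ng(x_n)|>\tfrac18\qquad\text{for every }y\in K.
\end{equation}
Let $V_{n+1}$ be an open neighbourhood of $x_n$, with closure inside $V_n$, on which
$|g-g(x_n)|\leqslant 1/(32\n T)$ for all $g\in\mathcal G_n$.\medskip

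The set $G=\bigcap_nV_n$ is a non-empty closed $G_\delta$. Take $y$ as in Lemma
\ref{gdelta}. There is $n$ for which $|\nu_y|(V_{m_n}\setminus G)<\frac1{32}$ and
$|\nu_y(G)-a_n|<\frac1{32}$. For every $g\in\mathcal G_n$ we obtain
\[
|Tg(y)-a_ng(x_n)|\leqslant|\nu_y|(V_{m_n}\setminus G)+\int_G|g-g(x_n)|\,d|\nu_y|
+|\nu_y(G)-a_n|<\tfrac3{32},
\]
contrary to \eqref{far}.
\end{proof}

The next two lemmas deal with lines that are, and are not, first countable.

\begin{lem}\label{firstcountable}
Let $M$ and $K$ be compact spaces for which the conclusion of Theorem \ref{local}
holds. If a non-metrizable first countable compact line $L$ is a subquotient of $M$,
then some non-metrizable closed subspace of $L$ is a subquotient of $K$.
\end{lem}

\begin{proof}
Let $E$ be the set of points of $L$ having no metrizable neighbourhood. It is closed
and non-empty, and compact subsets of $L\setminus E$ are metrizable.

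We claim that no non-empty relatively open subset of $E$ is metrizable. Otherwise,
some $x\in E$ has a neighbourhood $[a,b]$ such that $E\cap[a,b]$ is metrizable, and
so has countably many jumps. Then $[a,b]\setminus E$ has countably many convex
components, and each is $\sigma$-compact by first countability. Hence $[a,b]$ is a
countable union of compact metrizable sets. It therefore has a countable network
and is metrizable, which contradicts $x\in E$.

As $E$ is a subquotient of $M$, Zorn's lemma gives a closed set $X\subseteq M$ and a
continuous surjection $\pi\colon X\to E$ that maps no proper closed subset onto $E$.
Let $O\subseteq X$ be non-empty and relatively open, with $\overline O$ a
subquotient of $K$. Then $\pi(\overline O)$ is a subquotient of $K$. It is not
metrizable, because it contains the non-empty open subset
$E\setminus\pi(X\setminus O)$ of $E$.
\end{proof}

Observe that if a compact space $H$ has a strictly increasing family
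$(C_\xi)_{\xi<\wone}$ of non-empty clopen sets, each $C_\xi$ having a point outside
$\bigcup_{\eta<\xi}C_\eta$, then
\begin{equation}\label{onto}
y\longmapsto\min\big(\{\xi:y\in C_\xi\}\cup\{\wone\}\big)
\end{equation}
maps $H$ continuously onto $[0,\wone]$.

\begin{lem}\label{omegaone}
Let $L$ be a compact line that is not first countable, and let
$T\colon C(L)\to C(K)$ be an isomorphic embedding. Then $[0,\wone]$ is a subquotient
of $K$.
\end{lem}

\begin{proof}
Reversing the order if necessary, take a strictly increasing family
$(x_\alpha)_{\alpha<\wone}$ in $L$. Choose continuous $g_\alpha\colon L\to[0,1]$
equal to $1$ on $(\leftarrow,x_\alpha]$ and to $0$ on $[x_{\alpha+1},\rightarrow)$,
and put $f_\alpha=Tg_\alpha$. The $g_\alpha$ increase pointwise. Hence
$(f_{\alpha_n})$ converges pointwise and boundedly whenever $(\alpha_n)$ is
increasing. In particular, $f_{\delta-}=\lim_{\alpha\uparrow\delta}f_\alpha$ exists
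pointwise for each limit ordinal $\delta<\wone$.\medskip

Fix such a $\delta$ and let $\mu=\mu_{x_\delta}$. There is
$\beta(\delta)\geqslant\delta$ such that $f_\alpha=f_{\beta(\delta)}$ on $\supp\mu$
for all $\alpha\geqslant\beta(\delta)$. For if not, we could find $\eps>0$ and
$\beta_1<\alpha_1<\beta_2<\alpha_2<\cdots$ with
$\int|f_{\alpha_n}-f_{\beta_n}|\,d|\mu|>\eps$ for all $n$, contradicting dominated
convergence. Now $g_\alpha(x_\delta)$ is $0$ for $\alpha<\delta$ and $1$ for
$\alpha\geqslant\delta$, so $\int(f_{\beta(\delta)}-f_{\delta-})\,d\mu=1$. Thus
$|f_{\beta(\delta)}(y_\delta)-f_{\delta-}(y_\delta)|>\frac12$ for some
$y_\delta\in\supp\mu$. Choose $\gamma<\delta$, and scalars $a,b$ from a fixed
countable dense set, such that $|a-b|>\frac12$ and
\[
|f_\alpha(y_\delta)-a|\leqslant\tfrac18\quad(\gamma<\alpha<\delta),\qquad
|f_\alpha(y_\delta)-b|\leqslant\tfrac18\quad(\alpha\geqslant\beta(\delta)).
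\]

By the pressing down lemma, the same $\gamma,a,b$ serve for uncountably many
$\delta$. Among these select $\delta_\xi$, $\xi<\wone$, with
$\beta(\delta_\xi)<\delta_\eta$ whenever $\xi<\eta$. The function
$f_{\beta(\delta_\xi)}$ is within $\frac18$ of $b$ at $y_{\delta_\eta}$ when
$\eta\leqslant\xi$, and within $\frac18$ of $a$ when $\eta>\xi$. So the sets
$C_\xi=\overline{\{y_{\delta_\eta}:\eta\leqslant\xi\}}$ are clopen in
$H=\overline{\{y_{\delta_\eta}:\eta<\wone\}}$, and $y_{\delta_\eta}\notin C_\xi$ for
$\eta>\xi$. Now apply \eqref{onto}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
If $L$ is first countable, combine Theorem \ref{local} with Lemma
\ref{firstcountable}, taking $M=L$. Otherwise $L$ contains a closed copy of
$[0,\wone]$, and Lemma \ref{omegaone} applies.
\end{proof}

To connect this with {\bish}, we use the line of initial segments introduced in
\cite{ks}.

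\begin{prop}\label{span}
If $M$ fails {\bish}, then $C(M)$ contains an isomorphic copy of $C(L)$ for some
non-metrizable zero-dimensional compact line $L$.
\end{prop}

\begin{proof}
Let $F\subseteq C(M)$ be an uncountable $1$-$\prec$-chain, bounded in norm by $c$.
After discarding its least element, if there is one, we have $\n f\geqslant1$ for
all $f\in F$. Let $\mathscr I$ be the compact line of initial segments of $F$,
ordered by inclusion. It is zero-dimensional and has uncountably many jumps. For
$f\in F$, let $e_f$ be the indicator of the clopen set
$\{I\in\mathscr I:f\notin I\}$. By the Stone--Weierstrass theorem, the closed linear
span of the $e_f$ is the hyperplane $Z=\{g\in C(\mathscr I):g(F)=0\}$.

Let $f_1\prec\dots\prec f_n$ belong to $F$. The functions
$f_1,f_2-f_1,\dots,f_n-f_{n-1}$ are non-zero on pairwise disjoint sets and have
norms in $[1,c]$. The corresponding differences of the $e_{f_i}$ are indicators of
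pairwise disjoint non-empty sets. Hence $e_f\mapsto f$ extends to an isomorphic
embedding of $Z$ into $C(M)$. Finally, all closed hyperplanes of a Banach space are
isomorphic, so $Z\cong C(L)$, where $L$ is obtained from $\mathscr I$ by identifying
the two points of one jump.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\HH'$ be the class of compact spaces having no non-metrizable zero-dimensional
compact line as a subquotient. Suppose that $K\in\HH'$ and that $C(M)$ embeds into
$C(K)$. If $M$ failed {\bish}, then Proposition \ref{span} and Theorem \ref{lines}
would produce a forbidden subquotient of $K$. Hence $M$ has {\bish}. As $\HH'$ is
stable under closed subspaces, the case $M=K$ gives $\HH'\subseteq\HH$.

Conversely, let $\pi$ map a closed set $H\subseteq K$ onto a non-metrizable
zero-dimensional compact line. The functions $\one_{(\leftarrow,u]}\circ\pi$, where
$u<v$ runs through the jumps, form an uncountable $1$-$\prec$-chain in $C(H)$. Thus
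$\HH=\HH'$, and (1) and (2) are proved.

For (3), suppose first that $M$ is countably tight. Then every compact line that is
a subquotient of $M$ is first countable. If such a line were zero-dimensional and
non-metrizable, then Theorem \ref{local} and Lemma \ref{firstcountable} would
contradict $K\in\HH'$. So $M\in\HH$. Now suppose that $M$ is not countably tight. By
Arhangel'skii's theorem \cite{arh} it contains a free sequence
$(x_\eta)_{\eta<\wone}$, that is, one in which each initial segment and its
complement have disjoint closures. By \eqref{onto}, the closure of this sequence
maps onto $[0,\wone]$, so $M\notin\HH$.
\end{proof}

We can also determine when the hypothesis of Kania and Smith is sharp.

\begin{prop}
Suslin's hypothesis holds if and only if no member of $\HH$ has a non-metrizable
compact line as a subquotient.
\end{prop}

\begin{proof}
Since $\HH$ is stable under subquotients, the question is whether it contains a
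non-metrizable line $L$. Every closed subspace of such a line has countably many
jumps. Hence $L$ is non-separable and has countably many isolated points. If $L$
had uncountably many disjoint non-empty open intervals, then uncountably many of
them would contain two points $a_\xi<b_\xi$. The closed set
$L\setminus\bigcup_\xi(a_\xi,b_\xi)$ would then have uncountably many jumps. So $L$
is ccc and non-separable, and Suslin's hypothesis fails.

Conversely, if it fails, there is a connected, ccc, non-separable compact line $L$.
Each closed subspace of $L$ has countably many jumps, and hence countably many clopen
sets. Its zero-dimensional continuous images are therefore metrizable, and $L\in\HH$.
\end{proof}

\section{Products and their effect on {\bish}}\label{products}

The next theorem gives many spaces with {\bish} outside $\HH$, such as
$\{0,1\}^{\wone}$. Together with Theorem \ref{main}, it shows that $\prod_iM_i$ has
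{\bish} whenever each $C(M_i)$ embeds into $C(K_i)$ for some $K_i\in\HH$. Its
counterpart for chains of clopen sets goes back to the work of McKenzie and Monk on
free products of Boolean algebras \cite{mm}.

\begin{thm}\label{product}
Every product of compact spaces having {\bish} has {\bish}.
\end{thm}

By passing to absolute values, we need only consider bounded $1$-$\prec$-chains $F$
of non-negative functions. Such a chain is pointwise increasing, and at each point
its members take at most one non-zero value. If $f\prec g$ in $F$, then there is a
point at which $f=0$ and $g\geqslant1$. As noted in \cite[Section 3]{ks}, for a
closed set $Y$ and $\eps>0$, the condition $\n{(f-g)|_Y}<\eps$ defines an equivalence
relation on $F$ whose classes are intervals. If $Y$ has {\bish}, then there are only
countably many classes.

\begin{lem}\label{two}
If $K_1$ and $K_2$ have {\bish}, then so does $K_1\times K_2$.
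\end{lem}

\begin{proof}
For a bounded function $h$ on $K_1\times K_2$, write $h_x=h(x,\cdot)$. Let
$r_\eps(h)$ be the supremum of the cardinalities of the finite sets $A\subseteq K_1$
such that $\n{h_a-h_{a'}}>\eps$ for all distinct $a,a'\in A$. It is finite when $h$
is continuous. Suppose that $F\subseteq C(K_1\times K_2)$ is an uncountable chain as
above.\medskip

Assume first that $F$ contains a copy of $\wone$ or of its reverse $\wone^*$. In the
latter case, we subtract the members of the copy from the greatest one, as in
\cite{ks}. So we may assume that $F=\{f_\alpha:\alpha<\wone\}$ is increasing. On each
slice $\{x\}\times K_2$ or $K_1\times\{y\}$, and for each $\eps$, one equivalence
class is a final segment of $F$. Hence the restrictions of the $f_\alpha$ to the
slice are eventually constant, and $h=\sup_\alpha f_\alpha$ is separately continuous.

Given $\eps$, the number $r_\eps(f_\alpha)$ takes some value $n$ cofinally often,
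and then $r_\eps(h)\leqslant n$. Thus $\{h_x:x\in K_1\}$ is relatively norm compact
in $C(K_2)$. It follows that the pointwise continuous map $x\mapsto h_x$ is norm
continuous, so $h$ is continuous. By Dini's theorem, $\n{h-f_\alpha}<1$ for some
$\alpha$. This contradicts $\n{f_{\alpha+1}-f_\alpha}\geqslant1$.\medskip

Now assume that $F$ contains neither $\wone$ nor $\wone^*$, and put
$\eps=\frac1{10}$. We may suppose that $r_\eps$ is bounded on $F$. Choose a finite
set $A\subseteq K_1$, of the largest possible size, for which
\[
G_0=\{f\in F:\ \n{f_a-f_{a'}}>\eps\text{ for all distinct }a,a'\in A\}
\]
is uncountable. By maximality, for every $x\in K_1$,
\begin{equation}\label{rows}
\min_{a\in A}\n{f_x-f_a}\leqslant\eps\qquad\text{for all but countably many }f\in G_0.
\end{equation}
Since $K_2$ has {\bish}, there are an uncountable set $G_1\subseteq G_0$ and
functions $u_a\in C(K_2)$ such that $\n{f_a-u_a}<\eps$ for all $f\in G_1$ and
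$a\in A$. Take a finite set $B\subseteq K_2$ on which each $u_a-u_{a'}$ attains its
norm. Since $K_1$ has {\bish}, there is an uncountable set $G\subseteq G_1$, any two
members of which differ by less than $\eps$ on $K_1\times B$.

As $G$ contains neither $\wone$ nor $\wone^*$, all but countably many of its members
have uncountably many predecessors and uncountably many successors in $G$. Take two
such members $f\prec g$, and a point $(x,y)$ with $f(x,y)=0$ and $g(x,y)\geqslant1$.
By \eqref{rows}, there are $f^-\prec f$ and $f^+\succ g$ in $G$, and $a^\pm\in A$,
such that $\n{f^\pm_x-u_{a^\pm}}\leqslant2\eps$. Then
$|u_{a^+}-u_{a^-}|\leqslant5\eps$ on $B$, and therefore on all of $K_2$. We arrive at
the contradiction
\[
1\leqslant f^+(x,y)-f^-(x,y)\leqslant 9\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $F$ be an uncountable chain as above in $C(\prod_iK_i)$. Each $f\in F$ is within
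$\frac1{16}$ of a function depending on a finite set $s_f$ of coordinates. By the
$\Delta$-system lemma, we may assume that $s_f\cap s_g=r$ for all distinct
$f,g\in F$. Suppose that $f\prec g$ and that the points $y,z$ agree on $r$. Choosing
$w$ to agree with $y$ on $s_f$ and with $z$ on $s_g$, we get
\begin{equation}\label{sandwich}
f(y)\leqslant f(w)+\tfrac18\leqslant g(w)+\tfrac18\leqslant g(z)+\tfrac14.
\end{equation}

Let $Y$ be a slice of the product obtained by fixing all coordinates outside $r$. It
has {\bish} by Lemma \ref{two}. Given $f_1\prec f_2\prec f_3\prec f_4$ in $F$, take
$y$ with $f_2(y)=0$ and $f_3(y)\geqslant1$, and let $z\in Y$ agree with $y$ on $r$.
By \eqref{sandwich}, $f_1(z)\leqslant\frac14$ and $f_4(z)\geqslant\frac34$. So each
of the countably many classes of the relation $\n{(f-g)|_Y}<\frac12$ has at most
three elements. This is impossible, since $F$ is uncountable.
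\end{proof}

\section{Further observations}\label{further}

We first show that tightness cannot be omitted from Theorem \ref{main} (3). In the
proofs of this section the scalars are complex. All the operators constructed
preserve real-valued functions, so the real case follows.

\begin{thm}\label{diamond}
Assume $\diamondsuit$. There are compact spaces $K$ and $M$, with $C(K)$ isomorphic
to $C(M)$, such that
\begin{enumerate}
\item $K$ is countably tight, and no non-metrizable compact line is a subquotient of $K$;
\item $M$ contains a copy of $[0,\wone]$.
\end{enumerate}
In particular, $K\in\HH$, while $M$ has {\bish} but does not belong to $\HH$.
\end{thm}

We construct two spaces by stacking $\wone$ copies of a fixed space, attaching the
copies to one another by maps that almost commute with a fixed embedding. The use of
$\diamondsuit$ is in the manner of Ostaszewski \cite{ost}, and the coherent system
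of words below is modelled on Todor\v cevi\'c's walks on ordinals \cite{tod}.

\begin{proof}
\emph{Step 1: the building blocks.} Let $\Delta=\{0,1\}^\N$, with its usual
probability measure $m$. Let $N$ be the topological sum of the spaces
$(\Delta\times\Delta)^n$, $n\geqslant0$. Thus $N$ consists of finite sequences of
pairs, and includes the empty sequence $\varnothing$. Put $N'=N\times\Delta$. Define
$S\colon C_0(N)\to C_0(N')$ and $R\colon C_0(N')\to C_0(N)$ by
\begin{align*}
Sg(s,y)&=g(s)-\int g(s\cat(y,t))\,dm(t)+\int g(s\cat(t,y))\,dm(t),\\
Rh(s)&=\int h(s,y)\,dm(y).
\end{align*}
By Fubini's theorem, $RS$ is the identity.

For a clopen set $U\subseteq\Delta$, define a $*$-homomorphism $\Phi_U$ of $C_0(N)$
into itself by $\Phi_Ug(\varnothing)=g(\varnothing)$ and
\[
\Phi_Ug((a,b)\cat s)=
\begin{cases}
0&\text{if }b\in U,\\
g(s)&\text{if }a\in U\text{ and }b\notin U,\\
g((a,b)\cat s)&\text{if }a,b\notin U.
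\end{cases}
\]
Define a $*$-homomorphism $\Psi_U$ of $C_0(N')$ into itself by letting $\Phi_U$ act
in the first variable, except that $\Psi_Uh(\varnothing,y)=0$ when $y\in U$.

The function $(S\Phi_U-\Psi_US)g$ vanishes at $(s,y)$ whenever $s\neq\varnothing$.
Its value at $(\varnothing,y)$ is $m(U)g(\varnothing)$ if $y\in U$, and is
\[
m(U)g(\varnothing)+\int_Ug((y,t))\,dm(t)-\int_Ug((t,y))\,dm(t)
\]
if $y\notin U$. Similarly, $(R\Psi_U-\Phi_UR)h$ vanishes except at $\varnothing$,
where its value is $-\int_Uh(\varnothing,y)\,dm(y)$.

A \emph{word} is a finite, possibly empty, string $w=U_1\cdots U_k$ of clopen subsets
of $\Delta$. Put $|w|=\sum_jm(U_j)$ and $\Phi_w=\Phi_{U_1}\cdots\Phi_{U_k}$, and
define $\Psi_w$ likewise. Since homomorphisms are contractive, telescoping gives
\begin{equation}\label{commute}
\n{S\Phi_w-\Psi_wS}\leqslant3|w|,\qquad \n{R\Psi_w-\Phi_wR}\leqslant|w|.
\end{equation}
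Finally, define $\kappa\colon N'\to\Delta$ by $\kappa(\varnothing,y)=y$ and
$\kappa((a,b)\cat s,y)=b$. Then
\begin{equation}\label{kill}
\Psi_Uh(z)=0\qquad\text{whenever }\kappa(z)\in U.
\end{equation}

\emph{Step 2: a coherent system of words.} By $\diamondsuit$, there are partial
functions $p_\lambda$ from $\lambda$ to $\Delta$, $\lambda<\wone$, such that every
partial function $p$ from $\wone$ to $\Delta$ satisfies $p|_\lambda=p_\lambda$ for
stationarily many $\lambda$. For each limit ordinal $\lambda<\wone$, fix a strictly
increasing sequence $\gamma^\lambda_n\to\lambda$ and clopen sets $U^\lambda_n$ of
measure $2^{-n}$. If the domain of $p_\lambda$ is cofinal in $\lambda$, choose them
so that $\gamma_n^\lambda$ lies in this domain and
$p_\lambda(\gamma^\lambda_n)\in U^\lambda_n$.

We define words $w(\xi,\lambda)$, $\xi<\lambda$, by recursion on the limit ordinals
$\lambda$. Call a family of words $(v_\xi)$, indexed by an initial segment of
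$\wone$, \emph{coherent} if, for each limit ordinal $\delta$ in that segment,
$v_\xi=w(\xi,\delta)v_\delta$ for all sufficiently large $\xi<\delta$. We shall
arrange that
\begin{itemize}
\item[(a)] $(w(\xi,\lambda))_{\xi<\lambda}$ is coherent;
\item[(b)] $|w(\xi,\lambda)|\to0$ as $\xi\uparrow\lambda$;
\item[(c)] $w(\gamma^\lambda_n,\lambda)=U^\lambda_n$ for all $n$.
\end{itemize}
Suppose that this has been done below $\lambda$. Then, for $\gamma<\lambda$ and
$\eps>0$,
\begin{itemize}
\item[(d)] there is a coherent family $(v_\xi)_{\xi\leqslant\gamma}$ with $v_\gamma$
empty and $|v_\xi|<\eps$ for all $\xi$.
\end{itemize}
This follows by induction on $\gamma$. At $0$ and at successors, append the empty
word. If $\gamma$ is a limit, choose $\beta<\gamma$ such that $|w(\xi,\gamma)|<\eps$
for $\beta<\xi<\gamma$. Use these words on $(\beta,\gamma)$, the empty word at
$\gamma$, and the inductive hypothesis on $[0,\beta]$.

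Now let $(v^n_\xi)$ be given by (d) for $\gamma=\gamma^\lambda_n$ and $\eps=2^{-n}$.
Put $w(\xi,\lambda)=v^n_\xi U^\lambda_n$, where $n$ is least such that
$\xi\leqslant\gamma_n^\lambda$. Then (a)--(c) hold for $\lambda$.\medskip

\emph{Step 3: two algebras.} Let $\mathcal A$ consist of the bounded families
$f=(f_\xi)_{\xi<\wone}$ in $C_0(N)$ that are eventually zero and satisfy
\begin{equation}\label{algebra}
\lim_{\xi\uparrow\delta}\n{f_\xi-\Phi_{w(\xi,\delta)}f_\delta}=0
\qquad\text{for every limit }\delta<\wone.
\end{equation}
This is a closed self-adjoint algebra of bounded functions on $\Omega=\wone\times N$.
It is invariant under multiplication by the indicator of $[0,\alpha]\times N$, for
each $\alpha$. Let $\mathcal A_\alpha$ be the closed ideal of those $f$ for which
$f_\xi=0$ whenever $\xi\geqslant\alpha$.

The homomorphism $f\mapsto f_\alpha$ from $\mathcal A_{\alpha+1}$ to $C_0(N)$ has
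kernel $\mathcal A_\alpha$. It is onto: given $g$, take a family as in (d) with
$\gamma=\alpha$, and set $f_\xi=\Phi_{v_\xi}g$ for $\xi\leqslant\alpha$ and $f_\xi=0$
otherwise. If $\delta$ is a limit, then \eqref{algebra} shows that
$\bigcup_{\alpha<\delta}\mathcal A_\alpha$ is dense in $\mathcal A_\delta$. By
induction, every $\mathcal A_\alpha$ is separable.

Let $\chi$ be a non-zero character of $\mathcal A$. The first of these ideals on
which $\chi$ does not vanish has the form $\mathcal A_{\alpha+1}$. On this ideal, and
hence on all of $\mathcal A$, $\chi$ is evaluation at a point of $\{\alpha\}\times N$.
The functions just constructed also show that distinct points of $\Omega$ give
distinct non-zero characters. Therefore $\mathcal A=C_0(\Omega)$, where $\Omega$
carries the locally compact topology induced by $\mathcal A$. Each set
$[0,\alpha]\times N$ is clopen and second countable.

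Replacing $N$ and $\Phi$ by $N'$ and $\Psi$, we obtain in the same way an algebra
$\mathcal B=C_0(\Omega')$, where $\Omega'=\wone\times N'$. By \eqref{commute} and
(b), applying $S$ and $R$ coordinatewise gives bounded operators
$\mathcal A\to\mathcal B$ and $\mathcal B\to\mathcal A$, whose composition is the
identity on $\mathcal A$. So $\mathcal A$ is isomorphic to a complemented subspace of
$\mathcal B$, and consequently
\[
c_0(\mathcal B)\cong c_0(\mathcal B)\oplus\mathcal A.
\]
Let $K$ and $M$ be the one-point compactifications of $\N\times\Omega'$ and
$(\N\times\Omega')\sqcup\Omega$, respectively. Then $C(K)\cong C(M)$.\medskip

\emph{Step 4: verification.} For $f\in\mathcal A$, the function
$\xi\mapsto f_\xi(\varnothing)$ is eventually zero. It is continuous on $\wone$ by
\eqref{algebra}, since $\Phi_wg(\varnothing)=g(\varnothing)$. Hence the map
$\xi\mapsto(\xi,\varnothing)$, $\wone\mapsto\infty$, embeds $[0,\wone]$ in $M$. This
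proves (2).

Every point of $K$ other than $\infty$ has a metrizable neighbourhood. To prove
countable tightness, we show that any set $E\subseteq\N\times\Omega'$ having $\infty$
in its closure contains a sequence converging to $\infty$. This is clear if $E$ meets
infinitely many copies of $\Omega'$, so we may assume that $E\subseteq\Omega'$. It is
also clear if $E\subseteq[0,\alpha]\times N'$ for some $\alpha$, because this set
together with $\infty$ is compact and metrizable.

In the remaining case, choose $(\xi,z_\xi)\in E$ for all $\xi$ in an unbounded set
$D\subseteq\wone$, and put $p(\xi)=\kappa(z_\xi)$. There is a limit ordinal $\lambda$
such that $D\cap\lambda$ is cofinal in $\lambda$ and $p|_\lambda=p_\lambda$. Write
$\gamma_n=\gamma^\lambda_n$. For every $f\in\mathcal B$, (c) and \eqref{kill} give
\[
|f_{\gamma_n}(z_{\gamma_n})|\leqslant
\n{f_{\gamma_n}-\Psi_{w(\gamma_n,\lambda)}f_\lambda}\longrightarrow0.
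\]
Thus $(\gamma_n,z_{\gamma_n})\to\infty$, as required.

It follows that every compact line that is a subquotient of $K$ is first countable.
Moreover, each non-empty closed subset of $K$ has a non-empty relatively open subset
with metrizable closure. Lemma \ref{firstcountable}, applied with $K$ and the Hilbert
cube in place of $M$ and $K$, shows that all such lines are metrizable. This proves
(1). The last assertion follows from Theorem \ref{main}.
\end{proof}

Finally, we consider Corson compact spaces, that is, compact sets of countably
supported points in a product of real lines. For these, too, Theorem \ref{main} (2)
cannot be reduced to \cite{ks} by showing that the class is isomorphically stable.
Whether it is stable was asked by Argyros, Mercourakis and Negrepontis, who gave a
positive answer under MA$+\neg$CH \cite{amn}; see also \cite[Problem 1.1]{pl2}. The
next example shows that the question is independent of ZFC. The auxiliary space $H$
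is a Corson compact space of the kind constructed in \cite{amn}.

\begin{example}
Assume CH. There are a Corson compact space $K$, and a compact space $M$ that is not
Corson, such that $C(K)\cong C(M)$.
\end{example}

\begin{proof}
Write $[0,1]=\{r_\alpha:\alpha<\wone\}$, and choose compact sets
$F_\alpha\subseteq[0,1]\setminus\{r_\beta:\beta<\alpha\}$ of Lebesgue measure
$\frac12$. Let $H\subseteq\{0,1\}^{\wone}$ consist of $0$ and the indicators of all
sets $D$ such that $\bigcap_{\alpha\in D}F_\alpha\neq\varnothing$. Then $H$ is
closed, and its points have countable supports. Put
$B_\alpha=\{y\in H:y(\alpha)=1\}$. For $g\in C(H)$, define
\[
\sigma(g)=\int_0^1g\big(\one_{\{\alpha\,:\,r\in F_\alpha\}}\big)\,dr
\qquad\text{and}\qquad Jg=2\sigma(g)\one_H-g.
\]
Since $\sigma(\one_H)=1$ and $\sigma(\one_{B_\alpha})=\frac12$, the operator $J$ is
an involution of $C(H)$ and $J\one_{B_\alpha}=\one_{H\setminus B_\alpha}$.

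Let $(A_\alpha)_{\alpha<\wone}$ be an almost disjoint family of infinite subsets of
$\N$. Inside $\ell_\infty(\N\times H)$, let $\mathcal E$ be the closed linear span of
$C_0(\N\times H)$ and the functions $e_\alpha=\one_{A_\alpha\times B_\alpha}$. Define
$\mathcal E'$ in the same way, using the functions
$\one_{A_\alpha\times(H\setminus B_\alpha)}$. By almost disjointness, both are
self-adjoint algebras. Applying $J$ on each copy of $H$ gives a Banach-space
isomorphism of $\mathcal E$ onto $\mathcal E'$. Let $C(K)$ and $C(M)$ be the
unitizations of $\mathcal E$ and $\mathcal E'$, so that $C(K)\cong C(M)$.

The functions $e_\alpha$, $\one_{\{n\}\times H}$ and $\one_{\{n\}\times B_\alpha}$
generate $\mathcal E$, so they separate the points of $K$. Only countably many of
them are non-zero at a point of $\N\times H$. At any other point of $K$, the ideal
$C_0(\N\times H)$ vanishes, and so at most one $e_\alpha$ is non-zero. Hence $K$ is
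Corson compact.

On the other hand, the restriction of $\mathcal E'$ to $\N\times\{0\}$ contains every
$\one_{A_\alpha}$. The closure of $\N\times\{0\}$ in $M$ is therefore separable and
non-metrizable. Since separable Corson compact spaces are metrizable, $M$ is not
Corson compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amn} S. Argyros, S. Mercourakis and S. Negrepontis,
\emph{Functional-analytic properties of Corson-compact spaces},
Studia Math. \textbf{89} (1988), 197--229.

\bibitem{arh} A. V. Arhangel'skii, \emph{On bicompacta hereditarily satisfying
Suslin's condition. Tightness and free sequences},
Soviet Math. Dokl. \textbf{12} (1971), 1253--1257.

\bibitem{hkk} K. P. Hart, T. Kania and T. Kochanek, \emph{A chain condition for
operators from $C(K)$-spaces}, Q. J. Math. \textbf{65} (2014), 703--715.

\bibitem{hol} W. Holszty\'nski, \emph{Continuous mappings induced by isometries of
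spaces of continuous functions}, Studia Math. \textbf{26} (1966), 133--136.

\bibitem{jar} K. Jarosz, \emph{Into isomorphisms of spaces of continuous functions},
Proc. Amer. Math. Soc. \textbf{90} (1984), 373--377.

\bibitem{ks} T. Kania and R. J. Smith, \emph{Chains of functions in $C(K)$-spaces},
J. Aust. Math. Soc. \textbf{99} (2015), 350--363; arXiv:1310.4035.

\bibitem{mm} R. McKenzie and J. D. Monk, \emph{Chains in Boolean algebras},
Ann. Math. Logic \textbf{22} (1982), 137--175.

\bibitem{ost} A. J. Ostaszewski, \emph{On countably compact, perfectly normal
spaces}, J. London Math. Soc. (2) \textbf{14} (1976), 505--516.

\bibitem{pl1} G. Plebanek, \emph{On positive embeddings of $C(K)$ spaces},
Studia Math. \textbf{216} (2013), 179--192; arXiv:1302.4360.

\bibitem{pl2} G. Plebanek, \emph{On isomorphisms of Banach spaces of continuous
functions}, Israel J. Math. \textbf{209} (2015), 1--13; arXiv:1302.3211.

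\bibitem{rs} J. Rondo\v s and D. Sobota, \emph{On embedding separable spaces
$\mathcal C(L)$ in arbitrary spaces $\mathcal C(K)$}, arXiv:2408.08016.

\bibitem{tod} S. Todor\v cevi\'c, \emph{Partitioning pairs of countable ordinals},
Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}
\end{document}
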